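\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb R}
\numberwithin{equation}{section}

\begin{document}
\title[Dynamic phase transitions]{Dynamic Phase Transitions in Sinusoidally Forced
Bistable Equations and in the Mean-Field Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bistable scalar equation with odd nonlinearity and sinusoidal forcing has a unique
symmetric periodic solution, which is unstable for small amplitudes and stable for large
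ones. Berkolaiko and Grinfeld left open in 2003 whether its stability changes only once.
This is proved here for every analytic nonlinearity with negative second derivative on the
positive half-line. In addition, the periodic solutions of positive mean are shown to form
a single arc, so that the amplitudes split into a ferromagnetic interval, a possibly empty
interval of coexistence, and a paramagnetic half-line. The results are applied to the
mean-field Ising model in an oscillating field. For every frequency, its transition is
continuous if the inverse temperature satisfies $1<\beta\le 3/2$, and discontinuous if
$\beta$ exceeds an absolute constant. The beginning of the paramagnetic half-line is the
sharp threshold between exponential and logarithmic mixing times for the Glauber dynamics.
\end{abstract}
\maketitle

\section{Introduction}
A ferromagnet placed in an oscillating field may respond in two ways. If the field is
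strong, the magnetization follows it along a symmetric hysteresis loop. If the field is
weak, the magnetization oscillates around a nonzero value, although the field has zero
mean. The passage from one regime to the other is known as the dynamic phase transition,
and it is a basic example of symmetry breaking out of equilibrium: see the survey
\cite{CA}. Its mean-field description is given by the Suzuki--Kubo equation \cite{SK},
\begin{equation}\label{eq:SK}
 m'=-m+\tanh\big(\beta(m+h\cos\omega t)\big)\,,
\end{equation}
where $\beta>1$ is the inverse temperature, and $h\ge0$ and $\omega>0$ are the amplitude
and the frequency of the field. A change of variables takes it to the form
$x'=f(x)+a\cos t$. Equations of this form, with cubic $f$, also model optical switches
\cite{JGRM}.

Tom\'e and de Oliveira \cite{TO} computed the phase diagram of \eqref{eq:SK} numerically in
1990. They found a transition which is continuous at high temperature and discontinuous at
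low temperature, with a tricritical point in between. The discontinuous transition was
questioned in \cite{Zi} and, for the lattice model, in \cite{KRN}. The mean-field diagram
has since been refined by approximate and numerical methods \cite{GILB,XKM}. The recent
study \cite{XKM} finds coexistence of ferromagnetic and paramagnetic states at low
temperature for fast fields, and reports none for slow ones.

Much less has been proved. For cubic $f$ there are at most three periodic solutions, by a
theorem of Pliss \cite{Pl}, but this bound depends on the sign of $f'''$: Hu and Chen
\cite{HC} have found seven for a piecewise linear bistable nonlinearity. The closest work to
ours is that of Berkolaiko and Grinfeld \cite{BG1}. They show that there are three periodic
solutions for small amplitudes and one for large amplitudes. For \eqref{eq:SK}, they
determine the local type of the stability-gaining bifurcations of the symmetric solution when
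$\beta<3/2$, and they obtain at least five periodic solutions for some amplitudes when the
frequency is fixed and $\beta$ is large enough. In \cite{BG2} they derive an asymptotic
criterion for the tricritical point in the limit of slow forcing. These results do not
determine the global diagram. In particular, it is left open in \cite[Section~3.3]{BG1}
whether the symmetric solution bifurcates exactly once.

In this paper we answer that question in the affirmative, and we also exclude the
reappearance of asymmetric solutions once they have disappeared. No parameter is assumed to
be small or large. We then prove that the high and low temperature parts of the diagram of
\cite{TO} hold for all frequencies simultaneously.

The contents are arranged as follows. Section~\ref{sec:prel} fixes the hypotheses on $f$ and
collects the basic properties of the periodic solutions of $x'=f(x)+a\cos t$.

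Section~\ref{sec:general} describes the global bifurcation diagram with respect to $a$.
Theorem~\ref{th:main} provides two thresholds $a_c\le a_s$. The symmetric solution is
unstable for $a<a_c$ and stable for $a>a_c$, while stable asymmetric solutions exist for
$a<a_s$ and no asymmetric solution exists for $a>a_s$. The difficulty is that the right-hand
side is not monotone in $a$. We show that the Poincar\'e map nevertheless decreases with
$a$ at every nonhyperbolic periodic solution of positive mean. The proof compares the times
which the solution spends near zero in the two halves of the period.

Section~\ref{sec:SK} deals with the order of the transition for \eqref{eq:SK}.
Theorem~\ref{th:order} gives the exact number of periodic solutions for $\beta\le3/2$. It
also gives a constant $\beta_*$, independent of $\omega$, such that the interval of
coexistence is nonempty for $\beta\ge\beta_*$. Thus slow driving does not destroy coexistence
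at low temperature. Two finer features of the numerical diagram remain unproved: we do not
show that the tricritical point is unique, and we obtain the upper bound of five periodic
solutions for $\beta>3/2$ only at high frequency.

Finally, Section~\ref{sec:spins} returns to the system of $N$ spins from which
\eqref{eq:SK} is derived. Its mixing time is exponentially large in $N$ below the second
threshold, and at most logarithmic above it.

\section{Preliminaries}\label{sec:prel}
We consider the equation
\begin{equation}\label{eq:main}
 x'=f(x)+a\cos t\,,\qquad a\ge0\,,
\end{equation}
where $f\colon\R\to\R$ always satisfies the following conditions:
\begin{enumerate}
\item[\textbf{f1}] $f$ is odd and real analytic.
\item[\textbf{f2}] $f''(x)<0$ for all $x>0$.
\item[\textbf{f3}] $f'(0)>0$, and $f$ has a zero $x_+>0$.
\end{enumerate}
Then $f'(x)$ is a strictly decreasing function of $|x|$, $f'(x_+)<0$, and
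$f(x)\to\mp\infty$ as $x\to\pm\infty$. Hence all the solutions are defined and bounded in
forward time.

\subsection{Cycles and symmetry}
Let $x_a(t,\xi)$ be the solution with $x_a(0,\xi)=\xi$. The Poincar\'e map
$P_a(\xi)=x_a(2\pi,\xi)$ is analytic in $(\xi,a)$ and increasing in $\xi$, and
$P_a(\xi)<\xi$ for large $\xi$, uniformly for bounded $a$. A \emph{cycle} is a solution with
the period of the forcing. Every solution approaches a cycle, since the orbits of $P_a$ are
bounded and monotone. To a cycle $x$ we associate
\[
 M(t)=\exp\int_0^t f'(x(r))\,dr\qquad\text{and}\qquad \Lambda(x)=\log M(2\pi)\,.
\]
The cycle is \emph{hyperbolic attractive} if $\Lambda(x)<0$, and \emph{hyperbolic repulsive}
if $\Lambda(x)>0$.

If $x$ is a solution, then so is $x^*(t)=-x(t+\pi)$. Therefore $P_a$ is the second iterate
of $\xi\mapsto-x_a(\pi,\xi)$. This map has negative derivative, so it has a unique fixed
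point $\xi_a$, which is analytic in $a$. The corresponding solution $s_a=s_a^*$ is the
\emph{symmetric cycle}, and we write $\lambda(a)=\Lambda(s_a)$. The remaining cycles come in
pairs $x^*<s_a<x$, with $\Lambda(x)=\Lambda(x^*)$. We call $x$ an \emph{upper cycle}. Since
$s_a$ has zero mean, the upper cycles are those of positive mean.

Let $x$ be a cycle with $\Lambda(x)=0$ and $x(0)=\xi$. The variational equations give
\begin{equation}\label{eq:Pa}
 \partial_aP_a(\xi)=\int_0^{2\pi}\frac{\cos t}{M(t)}\,dt\,,
\end{equation}
as well as $P_a''(\xi)=\int_0^{2\pi}f''(x)M\,dt$ and
$P_a'''(\xi)-\frac32P_a''(\xi)^2=\int_0^{2\pi}f'''(x)M^2\,dt$. If in addition $x=s_a$, then
$M$ is $\pi$-periodic, and hence (cf.~\cite[Section~3.3]{BG1})
\begin{equation}\label{eq:Pthird}
 P_a''(\xi_a)=0\,,\qquad P_a'''(\xi_a)=2\int_0^{\pi}f'''(s_a)\,M^2\,dt\,.
\end{equation}

\subsection{The shape of the cycles}
We say that a function $w$ is a \emph{simple wave} if there is $t_0$ such that
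$\sign w(t)=\sign\sin(t-t_0)$ for all $t$.

\begin{lemma}\label{lem:shape}
Let $x$ be a cycle of \eqref{eq:main} with $a>0$.
\begin{enumerate}[label=\rm(\roman*)]
\item The function $\varrho=x'/M$ satisfies $\varrho'=-a\sin t/M$. There are
$t_{\min}\in(-\pi,0)$ and $t_{\max}\in(0,\pi)$ such that $x'>0$ on $(t_{\min},t_{\max})$ and
$x'<0$ on $(t_{\max},t_{\min}+2\pi)$.
\item The function $x(t)-x(t+\pi)$ is a simple wave, with $t_0\in(-\pi/2,\pi/2)$. In
particular, this is true of $s_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The formula follows by differentiating \eqref{eq:main}. It shows that $\varrho$ strictly
increases on $[-\pi,0]$ and strictly decreases on $[0,\pi]$. Since $x'$ takes both signs and
$x'(-\pi)=x'(\pi)$, we have $\varrho(0)>0>\varrho(\pm\pi)$, which proves (i).

(ii) The function $y(t)=x(t)-x(t+\pi)$ satisfies $y(t+\pi)=-y(t)$ and
$y'=k(t)\,y+2a\cos t$ for a continuous $k$. So $y(t)\exp(-\int_0^tk)$ strictly increases on
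$[-\pi/2,\pi/2]$. As $y(-\pi/2)=-y(\pi/2)$, it passes from a negative to a positive value.
\end{proof}

The next result is due to Berkolaiko and Grinfeld \cite[Section~2.2]{BG1}. We recall the
proof because we need its uniformity.

\begin{lemma}\label{lem:large}
There is $a_1$ such that, for $a\ge a_1$, $s_a$ is the only cycle and $\lambda(a)<0$. The
same $a_1$ is valid for all the nonlinearities $\epsilon f$ with $0<\epsilon\le1$.
\end{lemma}
\begin{proof}
Let $|f|\le C$ on $[-x_+,x_+]$, and take $\delta>0$ and $a>C/\delta$. By
Lemma~\ref{lem:shape}(i), the set of times in a period at which a cycle satisfies
$|x(t)|\le x_+$ and $|\cos t|\ge\delta$ has measure at most $4x_+/(a\delta-C)$. So the time
which the cycles spend in $[-x_+,x_+]$ tends to $0$ uniformly as $a\to\infty$. Since
$f'\le f'(0)$ everywhere and $f'\le f'(x_+)<0$ outside this interval, all the cycles are
hyperbolic attractive for large $a$. Hence there is only one. The same estimates apply to
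$\epsilon f$.
\end{proof}

\section{Symmetry breaking in sinusoidally forced equations}\label{sec:general}
The main result of this section describes all the cycles of \eqref{eq:main} as the amplitude
varies. Its proof is given in Subsection~\ref{sub:diagram}.

\begin{theorem}\label{th:main}
Let $f$ satisfy \textup{\textbf{f1}--\textbf{f3}}. There exist $0<a_c\le a_s<\infty$ with the
following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item $\lambda(a)>0$ for $a<a_c$, $\lambda(a)<0$ for $a>a_c$, and $\lambda'(a_c)<0$.
\item The pairs $(x(0),a)$ given by the upper cycles, together with $(\xi_{a_c},a_c)$, form a
single regular analytic arc, with endpoints $(x_+,0)$ and $(\xi_{a_c},a_c)$.
\item If $a<a_s$, then $P_a(\xi)>\xi$ for some $\xi>\xi_a$, and there is an asymptotically
stable upper cycle. If $a>a_s$, then $s_a$ attracts all the solutions.
\item If $a_c<a<a_s$, then there are at least five cycles, and at least three of them are
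asymptotically stable.
\end{enumerate}
\end{theorem}

Assertion (i) answers the question of \cite{BG1}. In the language of magnetism, $[0,a_c)$ is
the ferromagnetic phase, $(a_s,\infty)$ is the paramagnetic phase, and the two phases coexist
on $(a_c,a_s)$.

\begin{definition}
The \emph{order parameter} is the mean of the largest cycle. The transition is
\emph{continuous} if the order parameter is a continuous function of $a$ at $a_s$, and
\emph{discontinuous} otherwise.
\end{definition}

By (ii) and (iii), the transition is discontinuous if and only if there is an upper cycle for
$a=a_s$. This is the case whenever $a_c<a_s$.

The theorem rests on the following sign property.

\begin{proposition}\label{prop:sign}
Let $a>0$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $x$ is an upper cycle with $\Lambda(x)=0$, then $\partial_aP_a(x(0))<0$.
\item If $\lambda(a)=0$, then $\lambda'(a)<0$.
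\end{enumerate}
\end{proposition}

\subsection{The response of a nonhyperbolic cycle to the amplitude}
We need three lemmas. The first one says that an upper cycle contracts more while the
forcing decreases than while it increases.

\begin{lemma}\label{lem:occupation}
If $a>0$ and $x$ is an upper cycle, then
$\int_0^\pi f'(x)\,dt<\int_\pi^{2\pi}f'(x)\,dt$.
\end{lemma}
\begin{proof}
For a cycle $y$ and $\ell>0$, let $\tau_y(\ell)$ be the measure of
$\{t\in[0,\pi]\colon|y(t)|\le\ell\}$. Since $f'(y)=f'(0)+\int_0^{|y|}f''(\ell)\,d\ell$,
\[
 \int_0^\pi f'(x)\,dt-\int_\pi^{2\pi}f'(x)\,dt
 =\int_0^\pi\big(f'(x)-f'(x^*)\big)\,dt
 =\int_0^\infty f''(\ell)\big(\tau_{x^*}(\ell)-\tau_x(\ell)\big)\,d\ell\,.
\]
By \textbf{f2}, it suffices to prove that $\tau_x\le\tau_{x^*}$ almost everywhere, with strict
inequality on an interval. Put $X=\max x$ and $X^*=\max x^*=-\min x$. Then
$X>\max\{X^*,0\}$, and $\tau_x(\ell)=\tau_{x^*}(\ell)=\pi$ for $\ell\ge X$.

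Suppose that $0<\ell<X^*$. By Lemma~\ref{lem:shape}(i), on $[0,\pi]$ both $x$ and $x^*$ rise
to their global maxima, which exceed $\ell$, and then fall. Let $x$ take a value
$y\in[-\ell,\ell]$ at a time $t\in[0,\pi]$ while rising. Since $x^*(0)<x(0)\le y<X^*$, the
cycle $x^*$ takes this value at a time $t^*\in[0,\pi]$ while rising. Moreover $t^*>t$,
because $x(t^*)>y$. Hence
\[
 0<(x^*)'(t^*)=f(y)+a\cos t^*<f(y)+a\cos t=x'(t)\,.
\]
If $x$ takes the value $y$ at a time $t$ while falling, then $x^*(\pi)<y$. In the same way,
$x^*$ takes this value at a time $t^*<t$ while falling, and $x'(t)<(x^*)'(t^*)<0$. So each
passage of $x$ through a level of $[-\ell,\ell]$ corresponds to a slower passage of $x^*$ in
the same direction. Integrating the inverse speeds with respect to $y$ gives
$\tau_x(\ell)\le\tau_{x^*}(\ell)$.

Suppose now that $\max\{X^*,0\}<\ell<X$. Then $x>-\ell$, and modulo $2\pi$ the set
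$\{x>\ell\}$ is an interval $(t_1,t_2)$ with $x'(t_1)>0>x'(t_2)$. Since $x(t_1)=x(t_2)$, the
equation gives $\cos t_1>\cos t_2$. Therefore
\[
 \tau_{x^*}(\ell)-\tau_x(\ell)=\int_{t_1}^{t_2}\sign(\sin t)\,dt
 =\arccos(\cos t_2)-\arccos(\cos t_1)>0\,.\qedhere
\]
\end{proof}

The second lemma is the infinitesimal version of the first.

\begin{lemma}\label{lem:infinitesimal}
If $a>0$ and $M$ is associated to $s=s_a$, then $\int_0^\pi f''(s)M\,dt<0$.
\end{lemma}
\begin{proof}
Put $b=|s(0)|$. On $[0,\pi]$, the cycle $s$ rises from $s(0)$ to a maximum larger than $b$
and then falls to $-s(0)$. The times at which $s>b$ give a negative contribution, and this
proves the lemma if $b=0$. If $b>0$, the remaining times form, up to an endpoint, an interval
on which $s$ crosses $[-b,b]$ once. Taking $y=s(t)$ as the variable, its contribution is
\begin{equation}\label{eq:oddint}
 \int_{-b}^b\frac{f''(y)}{|\varrho(t(y))|}\,dy\,.
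\end{equation}
Recall that $\varrho$ decreases on $[0,\pi]$. If the crossing is upwards, $|\varrho|$
decreases with $t$, and if it is downwards, $|\varrho|$ increases with $t$. In both cases
$1/|\varrho|$ increases with $y$. Since $f''$ is odd and negative on $(0,\infty)$, the
integral \eqref{eq:oddint} is negative.
\end{proof}

\begin{lemma}\label{lem:wave}
Let $g\in C^1(\R)$ satisfy $g(t+\pi)=-g(t)$ and $g(0)<0$, and let $g'$ be a simple wave. If
$w$ is continuous, $\sign w=\sign g$ and $\int_0^{2\pi}w\sin t\,dt=0$, then
$\int_0^{2\pi}w\cos t\,dt<0$.
\end{lemma}
\begin{proof}
The function $g$ strictly increases on an interval of length $\pi$, and it takes opposite
values at the endpoints. So $\sign g(t)=\sign\sin(t-t_1)$ for some $t_1$, and $\sin t_1>0$
because $g(0)<0$. Now
\[
 0<\int_0^{2\pi}w\sin(t-t_1)\,dt=-\sin t_1\int_0^{2\pi}w\cos t\,dt\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sign}]
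In both cases $M$ and $\varrho$ are $2\pi$-periodic.

(i) We define
\[
 g(t)=\int_t^{t+\pi}f'(x(r))\,dr=\log\frac{M(t+\pi)}{M(t)}\,,\qquad
 w(t)=\frac1{M(t)}-\frac1{M(t+\pi)}\,.
\]
These functions have the same sign. Since $\Lambda(x)=0$, we have $g(t+\pi)=-g(t)$, and
Lemma~\ref{lem:occupation} gives $g(0)<0$. The derivative $g'(t)=f'(x(t+\pi))-f'(x(t))$ has
the sign of
\[
 x(t)^2-x(t+\pi)^2=\big(x(t)-x^*(t)\big)\big(x(t)-x(t+\pi)\big)\,.
\]
The first factor is positive, so $g'$ is a simple wave by Lemma~\ref{lem:shape}(ii). Finally,
$a\int_0^{2\pi}w\sin t\,dt=-2\int_0^{2\pi}\varrho'\,dt=0$. Lemma~\ref{lem:wave} and
\eqref{eq:Pa} yield $2\,\partial_aP_a(x(0))=\int_0^{2\pi}w\cos t\,dt<0$.

(ii) Write $s=s_a$. Now $M$ is $\pi$-periodic, so the shift by $\pi$ changes the sign of
$f''(s)M$. We define $g(t)=\frac12\int_t^{t+\pi}f''(s)M\,dr$ and $w=g/M$. Then
$g(t+\pi)=-g(t)$, and $g(0)<0$ by Lemma~\ref{lem:infinitesimal}. The derivative
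$g'=-f''(s)M$ has the sign of $s$, so it is a simple wave. In addition,
\[
 a\int_0^{2\pi}w\sin t\,dt=-\int_0^{2\pi}g\,\varrho'\,dt=\int_0^{2\pi}g'\varrho\,dt
 =-\int_0^{2\pi}f''(s)\,s'\,dt=0\,.
\]
The periodic function $y=\partial_as_a$ satisfies $(y/M)'=\cos t/M$. Hence, by
Lemma~\ref{lem:wave},
\[
 \lambda'(a)=\int_0^{2\pi}f''(s)\,y\,dt=-\int_0^{2\pi}g'\,\frac yM\,dt
 =\int_0^{2\pi}w\cos t\,dt<0\,.\qedhere
\]
\end{proof}

\subsection{The global bifurcation diagram}\label{sub:diagram}
\begin{proof}[Proof of Theorem~\ref{th:main}]
We have $\lambda(0)=2\pi f'(0)>0$, and $\lambda(a)<0$ for large $a$. So (i) follows from
Proposition~\ref{prop:sign}(ii).

To prove (ii), we define
\[
 D(\eta,a)=\frac{P_a(\xi_a+\eta)-\xi_a-\eta}{\eta}\,,\qquad
 Z=\{(\eta,a)\in[0,\infty)^2\colon D(\eta,a)=0\}\,.
\]
The function $D$ is analytic, with $D(0,a)=e^{\lambda(a)}-1$, and $Z$ is compact by
Lemma~\ref{lem:large}. The points of $Z$ with $\eta>0$ represent the upper cycles. There are
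just two points of $Z$ on the axes: $(x_+,0)$, where $D_\eta<0$, and $(0,a_c)$, where
$D_a<0$. At any other point of $Z$, the equality $D_\eta=0$ means that the cycle is
nonhyperbolic, and then $D_a=\partial_aP_a/\eta$. Thus Proposition~\ref{prop:sign}(i) shows
that
\begin{equation}\label{eq:key}
 D_a<0\quad\text{at every point of $Z$ at which $D_\eta=0$ or $\eta=0$}\,.
\end{equation}
Consequently $Z$ is a compact analytic one-dimensional manifold with exactly two boundary
points. It consists of an arc joining them and, possibly, of closed curves.

Along a closed curve, the nonvanishing normal field $\nabla D$ points always inwards or
always outwards. It is vertical at the points of the curve where $a$ is maximal and minimal,
and so $D_a$ has opposite signs at these points. This contradicts \eqref{eq:key}, and (ii) is
proved.

Let $a_s\ge a_c$ be the maximum of $a$ on $Z$. For $a>a_s$ the only cycle is $s_a$, so it
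attracts all the solutions. Choose $\eta_0$ such that $D<0$ for $\eta\ge\eta_0$ and
$0\le a\le a_s+1$, and define $\mu(a)=\max_{0\le\eta\le\eta_0}D(\eta,a)$ for these values of
$a$. This function is continuous, with $\mu(0)>0$, $\mu(a_s)\ge0$, and $\mu(a)<0$ for
$a>a_s$. If $\mu(a)=0$, then \eqref{eq:key} gives $D_a<0$ on the compact set of maximizers.
So $\mu$ is positive immediately to the left of each of its zeros and negative immediately to
the right. It follows that $a_s$ is its only zero.

Therefore, for $a<a_s$, the analytic function $D(\cdot,a)$ is positive at some $\eta>0$. It
changes sign from positive to negative at a larger value of $\eta$, which gives an
asymptotically stable upper cycle. This proves (iii). If also $a>a_c$, then $D(0,a)<0$, so
there is a second upper cycle. The symmetry now gives (iv).
\end{proof}

\section{The order of the transition in the mean-field Ising model}\label{sec:SK}
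The change of variables $x=\beta(m+h\cos\omega t)$ takes \eqref{eq:SK} to
\begin{equation}\label{eq:SKx}
 x'=F(x)+\beta h(\cos\omega t-\omega\sin\omega t)=F(x)+A\cos(\omega t+\varphi)\,,
\end{equation}
where $F(x)=\beta\tanh x-x$, $A=\beta h\sqrt{1+\omega^2}$ and $\varphi=\arctan\omega$. With
$\omega t+\varphi$ as the new time, this is \eqref{eq:main} for $f=F/\omega$ and $a=A/\omega$,
and \textbf{f1}--\textbf{f3} hold for $\beta>1$. We denote by $h_c\le h_s$ the values of $h$
which correspond to $a_c\le a_s$. They depend on $\beta$ and $\omega$.

In what follows we keep the time scale of \eqref{eq:SK} and write $L=\pi/\omega$ for the half
period. All the cycles satisfy $|m|<1$, and the upper ones are those of positive mean
magnetization.

\begin{theorem}\label{th:order}
The following statements hold for \eqref{eq:SK}.
\begin{enumerate}[label=\rm(\roman*)]
\item Let $1<\beta\le3/2$ and $\omega>0$. Then $h_c=h_s$ and the transition is continuous.
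There are exactly three cycles, all hyperbolic, for $h<h_c$, and exactly one for $h\ge h_c$.
\item There is $\beta_*$ such that $h_c<h_s$ for all $\beta\ge\beta_*$ and all $\omega>0$. In
particular, the transition is then discontinuous.
\item For each $\beta>1$ there is $\omega_\beta$ such that, if $\omega\ge\omega_\beta$, then
there are at most five cycles for every $h$, and hence exactly five for $h_c<h<h_s$.
\end{enumerate}
\end{theorem}

\begin{remark}
For each frequency the transition changes its order at least once, and every such change
takes place in the fixed interval $3/2\le\beta\le\beta_*$. Our proof does not provide a
numerical value of $\beta_*$. For $\beta=\infty$, the formulas of \cite[Section~4.2]{BG1} give
an interval of coexistence whose length is exponentially small in $1/\omega$. This may
explain why coexistence is not observed for slow fields in \cite{XKM}.
\end{remark}

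The three assertions are proved in the next three subsections.

\subsection{High temperatures}
Let $x$ be an upper cycle of \eqref{eq:SKx}, with mirror image $x^*(t)=-x(t+L)$. Put
$d=x-x^*>0$ and $z=\tanh x-\tanh x^*$, so that $\beta z=d+d'$. The addition formula for the
hyperbolic tangent gives
\[
 \sech^2x+\sech^2x^*=2z\coth d-z^2\,.
\]
We multiply by $\beta$ and integrate over a period. The exact derivatives disappear, and we
obtain
\[
 2\Lambda(x)=\Lambda(x)+\Lambda(x^*)
 =\int_0^{2L}\Big(2(d\coth d-1)-\frac{d^2+(d')^2}{\beta}\Big)\,dt\,.
\]
Since $d\coth d-1<d^2/3$, every upper cycle is hyperbolic attractive if $\beta\le3/2$. Hence
$D_\eta\ne0$ at the points of $Z$ with $\eta>0$, and $a$ is strictly monotone along the arc of
Theorem~\ref{th:main}(ii). This proves Theorem~\ref{th:order}(i).\qed

\subsection{Low temperatures}
Suppose that Theorem~\ref{th:order}(ii) is false. Then there is a sequence of pairs
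$(\beta,\omega)$ with $\beta\to\infty$ and $h_c=h_s$. We omit the index of the sequence. All
the estimates below hold far enough along it, the symbol $o(\cdot)$ refers to it, and $C$
denotes positive constants which do not depend on the index.

Take $h=h_c=h_s$, and let $s$ be the symmetric cycle of \eqref{eq:SKx}. We write
\[
 u=\tanh s\,,\qquad p=\beta(1-u^2)\,,\qquad v=s'\,,\qquad M(t)=\exp\int_0^t(p-1)\,dr\,.
\]
Since $s$ is nonhyperbolic, $M$ is $L$-periodic, and on any interval of length $L$ we have
\begin{equation}\label{eq:crit}
 \int p\,dt=L\,,\qquad\text{and hence}\qquad\int(1-|u|)\,dt\le\frac L\beta\,.
\end{equation}
In addition,
\begin{equation}\label{eq:J}
 J=\int_0^LF'''(s)\,M^2\,dt\le0\,.
\end{equation}
Otherwise \eqref{eq:Pthird} would give $D(\eta,a_c)>0$ for small $\eta>0$, and then
$a_c<a_s$.

Given $h'<m_0<1$, we have $\tanh(\beta(m_0-h'))>m_0$ for large $\beta$. Then $[m_0,1]$ is
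positively invariant for \eqref{eq:SK} with amplitude $h'$ and any frequency, so it contains an
upper cycle. Therefore
\begin{equation}\label{eq:hlow}
 h\ge1-o(1)\,.
\end{equation}
Finally we put $\ell=2\log\beta$, so that $p\le4\beta^{-3}$ whenever $|s|\ge\ell$. Passing to
a subsequence, either $\omega$ is bounded below by a positive constant or $\omega\to0$.

\medskip
\noindent\textsc{Case 1: $\omega\ge\omega_0>0$.} The argument is a uniform version of the
computation for $\beta=\infty$ in \cite{BG1}. The number $\vartheta=\tanh(L/2)$ stays away
from $1$. Since $m'=-m+u$ and $m(t-L)=-m(t)$,
\[
 (1+e^{-L})\,m(t)=\int_0^Le^{-r}u(t-r)\,dr\,.
\]
So $|m|\le\vartheta$, and $s(0)>0$ by \eqref{eq:hlow}. Let $t_0$ be the zero of $s$ in
$(-L,0)$. As $u<0$ on $(t_0-L,t_0)$, the previous formula and \eqref{eq:crit} give
\[
 \max\{0,\vartheta-L/\beta\}\le-m(t_0)=h\cos\omega t_0\le\vartheta\,.
\]
Put $c(t)=h(\cos\omega t-\omega\sin\omega t)$ and $c_0=c(t_0)$. Since $\sin\omega t_0<0$, we
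have $c_0\ge-m(t_0)+\omega\sqrt{h^2-\vartheta^2}$. In particular $c_0\ge h\omega/C$. Using
$\omega\vartheta\le\pi/2\le\omega\sinh(L/2)$, we also obtain
\[
 \vartheta c_0\ge\vartheta^2+\omega\vartheta\sqrt{1-\vartheta^2}-o(1)
 \ge\vartheta^2+\frac\pi2(1-\vartheta^2)-o(1)\,.
\]
So there is a fixed $\kappa\in(0,1)$ such that $c_1=\kappa c_0$ satisfies
$c_1\ge1/(\kappa\vartheta)$.

We have $|c'|\le C\omega c_0$. Hence $c(t)-\ell/\beta\ge c_1$ on the interval
$|t-t_0|\le1/(\omega\sqrt\beta)$. At the times of this interval with $|s|\le\ell$,
\[
 v=\beta(u+c)-s\ge\beta(u+c_1)\ge\beta(1-\kappa)\,c_1\ge\beta\omega/C\,.
\]
Since $\sqrt\beta/C>\ell$, the cycle crosses the whole of $[-\ell,\ell]$ within this interval.
We apply \eqref{eq:crit} to the half period on which $s$ rises, where $p\,dt=\beta\,du/v$:
\[
 L\le\frac{4L}{\beta^3}+\int_{-1}^1\frac{du}{u+c_1}
 \le\frac{4L}{\beta^3}+2\artanh(\kappa\vartheta)\le\Big(\frac4{\beta^3}+\kappa\Big)L\,.
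\]
The last inequality uses the convexity of $\artanh$ on $[0,1)$. This is a contradiction.

\medskip
\noindent\textsc{Case 2: $\omega\to0$.} We will contradict \eqref{eq:J}. We shift the time so
that $s'=F(s)+A\cos\omega t$, and put $\gamma(t)=A\omega\sin\omega t$. By
Lemma~\ref{lem:shape}, $v>0$ on an open interval $I\subset(-L,L)$ of length $L$ which contains
$0$, and the zero $t_0$ of $s$ in $I$ satisfies $|t_0|<L/2$. On $I$ we define $\zeta=\gamma/v$
and $W=M^2/v^2$. Then
\begin{equation}\label{eq:system}
 v'=(p-1-\zeta)\,v\,,\qquad W'=2\zeta W\,,\qquad
 \zeta'=\frac{\gamma'}v-\zeta(p-1-\zeta)\,.
\end{equation}
Note that $A\ge\beta/2$, by \eqref{eq:hlow}.

\smallskip
\emph{Step 1: the cycle crosses $[-\ell,\ell]$.} Let $X=\max s$. We multiply
$s'+s=\beta u+A\cos\omega t$ by $\sin(3\omega(t-t_0))$ and integrate over $(t_0,t_0+L)$, where
$u>0$. The forcing does not contribute, and \eqref{eq:crit} gives
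$(1+3\omega)X\ge2\beta/(3\pi)-1$. So $X\ge\beta/5$. Since also $X\ge\beta(h-1)$, we get
$X\ge A/7$.

Let $t_-<t_0<t_+$ be the points of $I$ with $s(t_\pm)=\pm\ell$. Between the left endpoint of
$I$, where $v=0$, and $t_-$, we have $v'\le A\omega$, while $s$ increases by
$X-\ell\ge A/8$. Therefore $t_--1\in I$. Since $v'\ge-v-\gamma$ on $I$,
\begin{equation}\label{eq:vlow}
 v(t)\ge-\int_0^1e^{-r}\gamma(t-r)\,dr\qquad\text{for }t\in[t_-,t_+]\,.
\end{equation}
Now $\gamma\le0$ on $[-L,0]$, and $\int_0^1e^{-r}(r-t)\,dr>1/6$ for $0\le t\le1/10$. So
\eqref{eq:vlow} implies that
\begin{equation}\label{eq:vminus}
 v(t_-)\ge A\omega^2/C\qquad\text{if }t_-\le1/10\,.
\end{equation}

\smallskip
\emph{Step 2: $\zeta>10$ at some point of $[t_-,t_+]$.} Suppose not, so that
$v\ge\gamma/10$ on $[t_-,t_+]$. As $t_-<L/2$, the bound \eqref{eq:vminus} then holds for
$t_->1/10$ too.

Fix $\delta>0$. At the points of $[t_-,t_+]$ with $|\sin\omega t|\ge\delta$ we have
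$v\ge A\omega\delta/10$: this follows from the assumption if $t>0$, and from \eqref{eq:vlow}
if $t<0$. Since $\int_{t_-}^{t_+}v\,dt=2\ell$, these points form a set of measure at most
$20\ell/(A\omega\delta)=o(L)$. The other points form a set of measure at most $C\delta L$.
Hence $t_+-t_-=o(L)$. By \eqref{eq:system} and $v(t_+)\le\beta+A\le3A$,
\[
 \int_{t_-}^{t_+}p\,dt=\log\frac{v(t_+)}{v(t_-)}+\int_{t_-}^{t_+}(1+\zeta)\,dt
 \le\log\frac C{\omega^2}+11(t_+-t_-)=o(L)\,.
\]
The rest of $I$ contributes at most $4L\beta^{-3}$, which contradicts \eqref{eq:crit}.

\smallskip
\emph{Step 3: the position of the crossing.} On $I$, the function $\zeta$ has the sign of
$t$. So Step~2 gives $t_+>0$, that is, $s(0)<\ell$. On the other hand,
$s(0)\ge-\beta+\beta h\cos\varphi=-\beta+A/(1+\omega^2)$. Together with \eqref{eq:hlow}, this
shows that $A=(1+o(1))\,\beta$.

The inequality $v(t_-)>0$ reads $A\cos\omega t_->\beta\tanh\ell-\ell$, so $\omega t_-\to0$.
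Similarly, $A\cos\omega t>\beta\tanh1-1$ at the point of $I$ where $s=-1$. By
\eqref{eq:crit}, this point is at distance $O(L/\beta)$ from $t_0$. As $\tanh1>0.76$, we get
$\cos\omega t\ge3/4$ on $[t_0,t_0+1]$. Since $F\ge0$ on $[0,\ell]$, it follows that
\begin{equation}\label{eq:after}
 t_+-t_0=o(1)\,,\qquad\text{and}\qquad
 \beta/2\le v\le3\beta\,,\quad|\zeta|\le3\omega\quad\text{on }[t_0,t_+]\,.
\end{equation}
Consequently $t_+-t_-\le L/3$, $\gamma'>0$ on $[t_-,t_+]$, and the point found in Step~2
belongs to $(0,t_0)$.

\smallskip
\emph{Step 4: an identity for $J$.} We define on $I$
\[
 B=W\Big(p-\frac{p^2}2+p'-p\,\zeta\Big)\,,\qquad
 R=p\,W\Big(3\zeta^2-\zeta+\frac{\gamma'}v\Big)\,.
\]
Here $p'=F''(s)\,v=-2upv$ and $p''=F'''(s)\,v^2+p'(p-1-\zeta)$. When $B$ is differentiated by
means of \eqref{eq:system}, the terms containing $p'$ cancel, and we find
$B'=F'''(s)M^2-R$. Since $F'''(s)=2p(3u^2-1)>0$ for $|s|\ge\ell$,
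\begin{equation}\label{eq:Jlow}
 J\ge B(t_+)-B(t_-)+\int_{t_-}^{t_+}R\,dt\,.
\end{equation}

Put $W_+=W(t_+)$, and note that $W$ increases on $[0,t_+]$. At $t_\pm$ we have
$p\le4\beta^{-3}$ and $v\le3\beta$. So $B(t_+)=o(W_+)$ by \eqref{eq:after}, and
$B(t_-)\le o(W_+)$ if $t_-\ge0$.

Suppose that $t_-<0$. On $[t_+,t_-+L]$, whose length is at least $2L/3$, we have $s\ge\ell$.
Hence $M(t_-)=M(t_-+L)\le e^{-L/2}M(t_+)$. By \eqref{eq:vminus},
$W(t_-)\le Ce^{-L}\omega^{-4}W_+$ and $|\zeta(t_-)|\le C/\omega$. Since $L=\pi/\omega$, we get
$B(t_-)\le o(W_+)$ in this case as well.

\smallskip
\emph{Step 5: the integral of $R$.} At the points of $[t_-,t_+]$ with $t\le0$ we have
$R\ge0$. By \eqref{eq:after}, $\int_{t_0}^{t_+}p\,dt\le2$, and so
$\int_{t_0}^{t_+}R\,dt\ge-6\omega W_+$.

On $(0,t_0)$ we put $\chi=\omega\cot\omega t>0$ and $q=p-1-\chi$. Then $q'>0$,
$\gamma'/v=\chi\zeta$, and
\[
 \zeta'=\zeta(\zeta-q)\,,\qquad p\,\zeta=\zeta(1+\zeta+\chi)-\zeta'\,,\qquad
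 R=W\,p\,\zeta\,(3\zeta+\chi-1)\,.
\]
Every critical point of $\zeta$ in $(0,t_0)$ is a strict maximum, because
$\zeta''=-\zeta q'$ there. So $\zeta$ increases from $0$ to a maximum larger than $10$, and
then decreases to $\zeta(t_0)\le3\omega$. At the maximum $q=\zeta$, and thus $q>10$ from that
time on.

Let $t_1<t_2$ be the times at which $\zeta$ takes the values $5$ and $1$ while decreasing. By
Step~2, they belong to $[t_-,t_0]$. On $[t_1,t_0]$ we have $\zeta'\le-5\zeta$, so
$\int_{t_1}^{t_0}\zeta\,dt\le1$. Together with \eqref{eq:after}, this gives
$W(t_1)\ge e^{-2-o(1)}W_+\ge W_+/8$. On $[t_1,t_2]$ we have $R\ge-2W\zeta\zeta'$, and therefore
\[
 \int_{t_1}^{t_2}R\,dt\ge\frac{W_+}8\,(25-1)=3W_+\,.
\]
At the points of $(0,t_0)$ where $R<0$ we have $3\zeta+\chi<1$, and hence
\[
 R\ge-W\,p\,\zeta\ge-2\zeta W+W\zeta'\ge-W'-W_+\max\{-\zeta',0\}\,.
\]
Since $\zeta<1/3$ at these points and $\zeta$ has only one interval of decrease, they
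contribute at least $-\frac43W_+$ to the integral.

Altogether, \eqref{eq:Jlow} yields $J\ge\big(\frac53-o(1)\big)W_+>0$. This contradicts
\eqref{eq:J} and completes the proof of Theorem~\ref{th:order}(ii).\qed

\subsection{High frequencies}
Fix $\beta>1$. Since $a\ge\beta h$, Lemma~\ref{lem:large} provides $h_1$ such that there is
only one cycle if $\omega\ge1$ and $h\ge h_1$. Let $\Pi$ be the Poincar\'e map of
\eqref{eq:SK}. In the time $\theta=\omega t$, the right-hand side of \eqref{eq:SK} is
multiplied by the small parameter $1/\omega$. Hence, as $\omega\to\infty$,
\[
 \frac\omega{2\pi}\big(\Pi(m)-m\big)\longrightarrow
 \Phi_h(m)=-m+\frac1{2\pi}\int_0^{2\pi}\tanh\big(\beta(m+h\cos\theta)\big)\,d\theta\,,
\]
with all the derivatives in $m$, uniformly on $[-1,1]\times[0,h_1]$. By compactness and
Rolle's theorem, it suffices to show that $\Phi_h$ has at most five zeros, counted with
multiplicity. This is clear for $h=0$.

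For $h>0$, let $\nu(y)=(2/\pi)(\beta^2h^2-y^2)^{-1/2}$ on $[0,\beta h)$ and $\nu(y)=0$ for
$y\ge\beta h$. This is the density of $|\beta h\cos\theta|$. The identities
\[
 \frac{\tanh(z+y)+\tanh(z-y)}2=\frac{\sinh2z}{\cosh2z+\cosh2y}\,,\qquad
 z=\int_0^\infty\frac{\sinh2z\;dy}{\cosh2z+\cosh2y}
\]
show that
\[
 \Phi_h(m)=\sinh(2\beta m)\,G(\cosh2\beta m)\,,\qquad
 G(k)=\int_0^\infty\frac{\nu(y)-1/\beta}{k+\cosh2y}\,dy\,.
\]
The numerator $\nu-1/\beta$ changes sign at most twice, and we use the classical variation
diminishing argument for the Cauchy kernel (see \cite{Ka}). Suppose that $G$ has three zeros
$k_1,k_2,k_3\ge1$, repeated according to multiplicity. By partial fractions,
\[
 \int_0^\infty\frac{(\nu(y)-1/\beta)\,Q(\cosh2y)}{\prod_{i}(k_i+\cosh2y)}\,dy=0
\]
for every polynomial $Q$ of degree at most two. This is impossible when $Q(\cosh2y)$ has the
sign of $\nu(y)-1/\beta$. So $G$ has at most two zeros in $[1,\infty)$ and $\Phi_h$ has at
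most five, with multiplicity. This proves Theorem~\ref{th:order}(iii).\qed

\section{A finite spin system subject to an oscillating field}\label{sec:spins}
Consider $N$ spins $\sigma_i\in\{-1,1\}$, with magnetization $m_N=N^{-1}\sum_i\sigma_i$. In
the Glauber dynamics, each spin has an independent Poisson clock of rate one. When the clock
of $\sigma_i$ rings at time $t$, the spin is resampled with mean
\[
 \tanh\big(\beta(m_N-\sigma_i/N+h\cos\omega t)\big)\,.
\]
The \emph{mixing time} $t_{\rm mix}(N)$ is the first time at which the laws of any two copies
of the process, started at time $0$, are at total variation distance at most $1/4$. This
distance is nonincreasing in time. For $h=0$ and $\beta>1$, mixing is exponentially slow: see
\cite{LLP} and the references therein. Theorem~\ref{th:main} implies that a single amplitude
separates slow from fast mixing.

\begin{theorem}\label{th:mixing}
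Let $\beta>1$ and $\omega>0$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $0\le h<h_s$, there is $c>0$ such that $t_{\rm mix}(N)\ge e^{cN}$ for large $N$.
\item If $h>h_s$, there is $C>0$ such that $t_{\rm mix}(N)\le C\log N$ for large $N$.
\end{enumerate}
\end{theorem}
\begin{proof}
The process $m_N$ makes jumps of size $2/N$ at total rate at most $N$, and its drift differs
from the right-hand side of \eqref{eq:SK} by at most $\beta/N$. The exponential martingale
inequality and Gronwall's lemma give the following standard estimate (see
\cite[Section~4]{DN}). Given $\epsilon,T>0$, there is $c>0$ such that, for large $N$ and any
initial time and configuration, $m_N$ stays for a time $T$ within $\epsilon$ of the solution
of \eqref{eq:SK} with the same initial value, except with probability $e^{-cN}$. Let $\bar m$
be the symmetric cycle of \eqref{eq:SK}.

(i) Theorem~\ref{th:main}(iii) and the symmetry provide $-1<m_2<\bar m(0)<m_1<1$ with
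$\Pi(m_1)>m_1$ and $\Pi(m_2)<m_2$. We apply the estimate on each period, with $\epsilon$
smaller than both gaps. The process started with all spins $+1$ satisfies $m_N(2Lj)\ge m_1$
for all $j\le n$, except with probability $ne^{-cN}$. Likewise, the process started with all
spins $-1$ satisfies $m_N(2Lj)\le m_2$. So their laws at time $2Ln$ are at distance at least
$1-2ne^{-cN}$, which proves (i) with a smaller $c$.

(ii) Since $h>h_s\ge h_c$, the cycle $\bar m$ is hyperbolic and attracts all the solutions.
Choose $\delta>0$ such that the periodic function
\[
 b(t)=-1+\beta\max_{|y-\bar m(t)|\le2\delta}\sech^2\big(\beta(y+h\cos\omega t)\big)
\]
has negative mean. Choose a compact interval $U$ around $\bar m(0)$ which $\Pi$ maps into its
interior, and whose solutions stay within $\delta/2$ of $\bar m$ for one period. There is
$j_0$ such that $\Pi^{j_0}([-1,1])$ lies in the interior of $U$. Put $t_*=2Lj_0$.

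We use the monotone coupling, as in \cite{LLP}: all the copies share the clocks and the
uniform variables which decide the updates. Every copy then lies between the two started
from the constant configurations, whose magnetizations we call $m_N^\pm$. Let $\tau$ be the
first time after $t_*$ at which $m_N^+$ or $m_N^-$ is at distance greater than $\delta$ from
$\bar m$. The estimate above, applied on $[0,t_*]$ and then on each period, gives
$\mathbb P(\tau\le t)\le C(1+t)\,e^{-cN}$.

Let $\Delta_t=N(m_N^+-m_N^-)/2$ be the number of sites at which the two extreme copies differ.
For $t_*\le t<\tau$ and $N\ge1/\delta$, an updated site differs with probability at most
$(1+b(t))(m_N^+-m_N^-)/2$, by the mean value theorem. So the drift of $\Delta_t$ is at most
$b(t)\Delta_t$, and $\Delta_t\exp(-\int_{t_*}^tb)$, stopped at $\tau$, is a supermartingale.
Therefore
\[
 \mathbb P(\Delta_t>0)\le N\exp\int_{t_*}^tb(r)\,dr+C(1+t)\,e^{-cN}\,.
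\]
The right-hand side is at most $1/4$ when $t$ is a large enough multiple of $\log N$ and $N$
is large. Since $\Delta_t=0$ means that all the copies coincide, (ii) follows.
\end{proof}

\end{document}
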